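# Chiral symmetry restoration and the chiral symmetry breaking scale in soft-wall holographic models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The approach of the axial-vector spectrum to the vector one is examined in holographic models with a bulk scalar. It is shown that, in any soft-wall background, the splittings of states with equal radial number have a divergent sum. This excludes the exponential restoration previously attributed to such a model. Exponential restoration becomes possible if and only if some vector mesons stay unpaired. For any number of unpaired states, a closed-form model with exact parity doubling and both Weinberg sum rules is constructed, in which $4\pi f_\pi$ is the mass of the heaviest unpaired meson. All sufficiently small exponential corrections that respect the second Weinberg sum rule are realized as well.

## 1. Introduction and some general discussions

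The soft-wall model [1] is often viewed as a five-dimensional form of the QCD sum rules at large $N_c$. In the sum rules, matching to the operator product expansion leads to vector and axial towers whose masses and residues approach each other at least exponentially in the radial number [2]. Can a holographic model with spontaneous Chiral Symmetry Breaking (CSB) reproduce this behavior?

An affirmative answer was suggested by Afonin [3]. He joined two solutions for the bulk scalar at $z_0=\Lambda_{\rm CSB}^{-1}$, with $\Lambda_{\rm CSB}\simeq4\pi f_\pi$. The axial and vector potentials then differ by a Gaussian tail, and an exponential rate of restoration was inferred from this. Other models take a scalar that tends to a constant [1] or grows linearly [4,5]. The latter give a constant shift between the towers. Shifman and Vainshtein [6] argued against restoration on linear trajectories, while noting that degenerate masses can result from displacing the radial number by one unit.

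We answer the question for the *minimal* models, where the two channels differ only through the covariant derivative of the scalar. This class includes the models of Refs. [1,3,4,5].

- An exact asymptotic formula for the splittings shows that the rate stated in [3] is incorrect, and that no change of dilaton, metric or scalar profile repairs it (Theorem 1).
- If $k\ge1$ vector mesons stay unpaired, exact doubling is compatible with spontaneous CSB. The scale $\Lambda_{\rm CSB}$ then comes out of a smooth solution, with no joining point (Theorem 2).
- The construction survives small exponential corrections to all masses and residues (Theorem 3).

Several tools are borrowed. Theorem 1 is a trace formula of a familiar kind. For the oscillator with a smooth compactly supported perturbation, much finer expansions are known [7]. We change spectra by the Gelfand–Levitan method [8,9]. Related isospectral transformations have been applied to the vector channel of AdS/QCD [10], and the inverse problem for the oscillator without a centrifugal term is solved in [11]. These methods give no control over the *sign* of the change of potential, whereas a real scalar field requires it to be positive everywhere. Establishing this positivity is the main new step.

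Some limitations should be kept in mind. By restoration we mean, as in [2,3], agreement of masses and residues. This need not imply linear chiral multiplets [6]. The scalar potential is reconstructed from the desired solution, as in [4], and is not derived from QCD. Models with different kinetic terms in the two channels lie outside Theorem 1.

## 2. Chiral symmetry breaking

Take the metric $ds^2=a^2(z)(dx_\mu dx^\mu-dz^2)$, $0<z<\infty$, and, suppressing flavor indices, the action

$$
S=\int d^4x\,dz\,a^5e^{\Phi}\Big\{\tfrac12|D_MX|^2-\tfrac12m_X^2(z)|X|^2-\tfrac{\lambda}{4}|X|^4-\tfrac14V_{MN}^2-\tfrac14A_{MN}^2\Big\},\tag{1}
$$

where $D_MX=\partial_MX-ig_5A_MX$. Let $X_0(z)$ be the vacuum value of $X$ and put $w=ae^{\Phi}$. The transverse modes obey

$$
-\psi''+U\psi=m_V^2\psi,\qquad-\psi''+(U+W)\psi=m_A^2\psi,\tag{2}
$$

$$
U=\frac{(\sqrt w)''}{\sqrt w},\qquad W=g_5^2a^2X_0^2\ge0.\tag{3}
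$$

Levels are numbered by $n=0,1,\dots$, and the Dirichlet (Friedrichs) condition is imposed at $z=0$.

**Theorem 1.** *Let $U$ be continuous on $(0,\infty)$, bounded below, and tend to infinity as $z\to\infty$. Let $W\ge0$ be locally bounded. Then*

$$
\lim_{N\to\infty}\frac1{m_{V,N}}\sum_{n=0}^N\big(m_{A,n}^2-m_{V,n}^2\big)=\frac1\pi\int_0^\infty W\,dz,\tag{4}
$$

*where the right-hand side may be infinite.*

*Proof.* Denote the sum by $\Delta_N$. In each channel put $\rho_N=\sum_{n\le N}\psi_n^2$, with normalized eigenfunctions. The sum of the lowest $N+1$ eigenvalues is the minimal total energy of $N+1$ orthonormal functions. Using the eigenfunctions of each channel as trial functions in the other, we get

$$
\int W\rho_{A,N}\,dz\le\Delta_N\le\int W\rho_{V,N}\,dz.\tag{5}
$$

By the Feynman–Kac formula, $\sum_ne^{-\tau m_n^2}\psi_n^2(z)$ is at most $e^{C\tau}(4\pi\tau)^{-1/2}$. It is also asymptotic to $(4\pi\tau)^{-1/2}$ as $\tau\to0$, for each $z>0$. Taking $\tau=m_N^{-2}$ in the bound gives $\rho_N\le C'm_N$ uniformly in $z$. Karamata's Tauberian theorem turns the asymptotics into $\rho_N(z)/m_N\to1/\pi$.

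Since $m_{A,N}\ge m_{V,N}$, Fatou's lemma and the left inequality in (5) give $\liminf\Delta_N/m_{V,N}\ge\pi^{-1}\int W$. If $W$ is integrable, dominated convergence and the right inequality give the matching upper bound. ∎

The profile of [3] has $m_{V,n}^2=4(n+1)$ and $0<\int W<\infty$. Its splittings therefore decrease, on average, only as $(\pi\sqrt n)^{-1}\int W$. A highly excited state spends a fraction of order $n^{-1/2}$ of its time at $z\sim1$, however fast $W$ decays.

More generally, we say that *$k$ vector mesons are unpaired* if

$$
\sum_n\big|m_{A,n}^2-m_{V,n+k}^2\big|<\infty.\tag{6}
$$

For $k\le0$ each term is at least $m_{A,n}^2-m_{V,n}^2$. Hence **in a minimal model with broken chiral symmetry, (6) requires $k\ge1$.** In particular, no such model realizes the ansatz $m_{V,A}^2(n)=M^2+\alpha n+A_{V,A}e^{-Bn}$ of [2], which has $k=0$.

## 3. Incorporation of the chiral symmetry breaking scale

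From now on $a=1/z$, and the dilaton scale is set to one. The potentials have the form $z^2+3/(4z^2)+q(z)$, with $q$ continuous, bounded and $O(z^2)$ at the origin. The standard soft wall $\Phi=\pm z^2$ has $q=0$ in the vector channel.

At mass squared $s$, let $\varphi(z,s)\simeq z^{3/2}$ be the solution regular at the origin. Let $\theta(z,s)$ be the solution square integrable at infinity, normalized by $\theta\simeq z^{-1/2}$ at the origin. Up to a subtraction common to both channels, the two-point function is

$$
\Sigma(Q^2)\equiv Q^2\Pi(Q^2)=-g_5^{-2}\lim_{z\to0}\big[\sqrt w\,\theta'-(\sqrt w)'\theta\big],\qquad s=-Q^2.\tag{7}
$$

Its pole terms are $-F_n^2/(Q^2+m_n^2)$, where $F_n^2=4c_n/g_5^2$. We call $c_n=\|\varphi(\cdot,m_n^2)\|^{-2}$ the *weight* of the level. For the standard soft wall [1],

$$
m_{V,n}^2=4(n+1),\qquad c_n=2(n+1),\qquad g_5^2=12\pi^2/N_c.
$$

For $\Phi=-z^2$ one has $\Sigma_V(0)=0$ and $\Sigma_A(0)=f_\pi^2$. The opposite sign adds the same constant to both functions, so we use $f_\pi^2=\Sigma_A(0)-\Sigma_V(0)$ in either case.

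### Changing the weights

Let $u=\varphi(\cdot,\mu)$ and $d=1+\gamma\int_0^zu^2$. Here either $\gamma>0$, or $\mu$ is a level of weight $c$ and $\gamma\ge-c$. The double commutation formula [8,9] states the following. If $y$ solves the equation with potential $U$ at $s\ne\mu$, then

$$
\tilde y=y-\frac{\gamma uK}{d},\qquad K=\frac{uy'-u'y}{\mu-s},
$$

solves it with potential $U-2(\ln d)''$. Since $K'=uy$, one has $\tilde y^2=y^2-(\gamma K^2/d)'$.

Take $y=\theta$. The last identity shows that $\tilde\theta$ is square integrable at infinity. This is immediate for $\gamma>0$. For $\gamma<0$ use $K=-\int_z^\infty u\theta$ and $d\ge|\gamma|\int_z^\infty u^2$, which give $|\gamma|K^2/d\le\int_z^\infty\theta^2$. At the origin $K\to-2/(\mu-s)$, so (7) gives

$$
\tilde\Sigma=\Sigma-\frac{4\gamma}{g_5^2(Q^2+\mu)}.\tag{8}
$$

Thus the weight $\gamma$ is added at $\mu$, and all other masses and weights are unchanged. The choice $\gamma=-c$ removes the level.

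For regular solutions $K=\int_0^zuy$, so each step replaces their Gram matrix by a Schur complement. Several steps therefore combine into

$$
U\to U-2(\ln D)'',\qquad D=\det\Big(\delta_{ij}+\gamma_i\int_0^z\varphi(\cdot,\mu_i)\varphi(\cdot,\mu_j)\Big).\tag{9}
$$

### The exactly doubled models

Our recipe is to remove the $k$ lowest vector levels and give their total weight to the next one.

**Theorem 2.** *Let $\Phi=\pm z^2$, $k\ge1$ and $x=z^2$. With $L_k$ the Laguerre polynomial, put*

$$
T_k=e^{-kx}L_k(-x),\qquad D_k=\Big(1+\frac k2\Big)T_k-\frac k2T_{k+1},\qquad W_k=-2\,\partial_z^2\ln D_k.\tag{10}
$$

*(a) $W_k>0$ for all $z>0$. Moreover $W_k=\frac{10}3k(k+1)(k+2)z^4+O(z^6)$ at the origin, and $W_k\to4k$ at infinity.*

*(b) For $W=W_k$ one has $m_{A,n}=m_{V,n+k}$ for all $n\ge0$, $F_{A,n}^2=F_{V,n+k}^2$ for all $n\ge1$, and*

$$
\Sigma_A-\Sigma_V=\frac8{g_5^2}\left[\sum_{j=1}^k\frac j{Q^2+4j}-\frac{k(k+1)/2}{Q^2+4(k+1)}\right].\tag{11}
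$$

*Proof.* We begin with (b). For the removal of the $k$ lowest levels, the determinant (9) is

$$
\det\Big(\int_z^\infty\psi_i\psi_j\Big)_{i,j<k}\propto\det\Big(\int_x^\infty te^{-t}L_i^1(t)L_j^1(t)\,dt\Big)_{i,j<k}.
$$

Substitute $t=x+\xi$ and pass to the basis $L_i(\xi)$. This change is triangular, with a diagonal independent of $x$. The result is proportional to $e^{-kx}\det(x+J)$, where $J$ is the $k\times k$ Jacobi matrix of the Laguerre polynomials. Since $\det(x+J)\propto L_k(-x)$ and the determinant equals one at $x=0$, it is $T_k$. This is a known formula for the smallest eigenvalue in the Laguerre ensemble [12].

Now add the weight $\epsilon c_k$ to level $k$. The determinant is affine in $\epsilon$ and equals $T_{k+1}$ at $\epsilon=-1$. Hence it is $(1+\epsilon)T_k-\epsilon T_{k+1}$. The removed weight is $k(k+1)=\frac k2c_k$, so $\epsilon=k/2$ gives $D_k$. Equation (8) now yields (b).

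For (a), the Laguerre equation gives $\partial_xT_k=-xe^{-kx}L_{k-1}^2(-x)$, where the superscript is the Laguerre parameter. Put

$$
P_j(x)=\frac{L_j^2(-x)}{L_j^2(0)}=\prod_{i=1}^j\Big(1+\frac x{y_{j,i}}\Big),\qquad\sigma(x)=x-\ln\frac{P_k}{P_{k-1}},
$$

where $y_{j,i}>0$ are the zeros of $L_j^2$ in increasing order. Using $L_j^2(0)=(j+1)(j+2)/2$, we find

$$
r(x)\equiv-\partial_xD_k=\tfrac14k(k+1)(k+2)\,xe^{-kx}P_{k-1}(x)\big(1-e^{-\sigma(x)}\big).\tag{12}
$$

In the rest of this proof primes denote $x$-derivatives. The zeros of consecutive orthogonal polynomials interlace, so

$$
\sigma'(x)=1-\int_E\frac{dt}{(x+t)^2},\qquad E=\bigcup_{i<k}[y_{k,i},y_{k-1,i}]\cup[y_{k,k},\infty).
$$

Thus $\sigma'$ is increasing and concave. Also $\sigma(0)=0$, and $\sigma'(0)=2/3$ because $P_j'(0)=j/3$. For $x>0$ it follows that $0<\sigma\le x\sigma'$ and $0<x\sigma''<\sigma'$. Therefore $\sigma\sigma''<\sigma'^2$, and

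$$
\big[\ln(1-e^{-\sigma})\big]''=\frac{e^{-\sigma}\big[\sigma''(1-e^{-\sigma})-\sigma'^2\big]}{(1-e^{-\sigma})^2}<0.
$$

Every factor in (12) is then positive and log-concave, and so is $r$. Since $D_k=\int_x^\infty r$, the function $h=r/D_k$ satisfies

$$
\frac1{h(x)}=\int_0^\infty\frac{r(x+\xi)}{r(x)}\,d\xi.
$$

By log-concavity the integrand is nonincreasing in $x$. Hence $h>0$ and $h'\ge0$, which gives

$$
W_k=4h+8xh'\ge4h>0.\tag{13}
$$

At small $x$, (12) gives $h=\frac16k(k+1)(k+2)x^2+O(x^3)$. At large $x$, (10) gives $h\to k$ and $xh'\to0$. This proves (a). ∎

### The scalar field and the scale

By (a), $X_0=z\sqrt{W_k}/g_5$ is real and equals $z^3$ times an analytic function of $z^2$. It has a condensate term and no quark mass term. For any $\lambda>0$ it solves the equation of motion of (1) with

$$
m_X^2(z)=\frac{z^5e^{-\Phi}\big(e^{\Phi}z^{-3}X_0'\big)'}{X_0}-\lambda X_0^2.\tag{14}
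$$

This mass is smooth, equals $-3+O(z^2)$ near the boundary, and is $O(z^2)$ at infinity. A running mass combined with a quartic term was used in [5].

The vacuum is stable against variations of $X$. For $X=X_0\zeta(z)$ with $\zeta-1$ of compact support, integration by parts shows that the energy exceeds that of $X_0$ by

$$
\int dz\,e^{\Phi}\Big[\tfrac12z^{-3}X_0^2|\zeta'|^2+\tfrac\lambda4z^{-5}X_0^4\big(|\zeta|^2-1\big)^2\Big]\ge0.
$$

The masses in (b) could also be obtained from $W\equiv4k$, that is, from $X_0\propto z$. That profile, however, is a quark mass term. It gives $F_{A,n}^2-F_{V,n+k}^2=-8k/g_5^2$ for every $n$, and the Weinberg sums diverge. By contrast, (11) gives

$$
\Pi_V-\Pi_A\simeq-\frac{16k(k+1)(k+2)}{3g_5^2Q^6}\quad(Q\to\infty),\qquad f_\pi^2=\frac k{g_5^2}.
$$

Both Weinberg sum rules therefore hold, and the dimension-six term has the sign found in QCD. For $N_c=3$ we obtain

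$$
\Lambda_{\rm CSB}\equiv4\pi f_\pi=m_{V,k-1}=\sqrt{W_k(\infty)}.\tag{15}
$$

The CSB scale is exactly the mass of the heaviest unpaired vector meson. Above it the vector and axial masses coincide.

For $k=1$,

$$
D_1=\tfrac32(1+x)e^{-x}-\tfrac14(2+4x+x^2)e^{-2x},
$$

$$
\Pi_V-\Pi_A=-\frac{f_\pi^2m_\rho^2m_{a_1}^2}{Q^2(Q^2+m_\rho^2)(Q^2+m_{a_1}^2)},\qquad m_{a_1}^2=2m_\rho^2,\qquad F_\rho^2=2f_\pi^2m_\rho^2.
$$

Weinberg's two-resonance correlator, his mass relation [13] and the KSRF relation [14] are thus exact in a model with infinite Regge towers.

The degeneracy of $a_1$ with an excited $\rho$ is forced. Suppose $\Sigma_A-\Sigma_V$ has just one vector and one axial pole in a minimal model. Then (6) holds, with $k$ equal to the number of purely vector levels minus the number of purely axial ones. The first number is at most one. Since $k\ge1$, the second is zero.

We do not attempt a fit. With $m_\rho=775$ MeV, the formulas give $f_\pi\approx62$ MeV and $m_{a_1}\approx1.10$ GeV for $k=1$. For $k=2$ they give $87$ MeV and $1.34$ GeV.

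## 4. Exponential corrections

Corrections of the type considered in [2] can now be included in both channels.

**Theorem 3.** *For every $k\ge1$ and $B>0$ there is $\eta>0$ with the following property. Take the spectra of Theorem 2. In each channel change $m_n^2$ and $c_n$ by arbitrary amounts of size at most $\eta e^{-Bn}$. Assume the total change of weight is the same in both channels, which is the second Weinberg sum rule. Then the resulting masses and decay constants are exactly those of a model (1) with a smooth dilaton and a smooth $X_0>0$ behaving as $z^3$ at the origin.*

To preserve positivity we need an estimate that is uniform in $z$.

**Lemma.** *Let $|q|\le R$, and let $s\ge1$ be a level of weight $c\le Rs$. There are constants $C,p$, depending only on $R$, such that the change $s\to s+t$ at fixed weight, or $c\to c(1+t)$ at fixed mass, alters the potential by at most $Cs^p|t|$ everywhere, provided $Cs^p|t|\le1$.*

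*Proof.* Write $\lesssim$ for an inequality up to a factor of the form $Cs^p$. Put

$$
u=\sqrt c\,\varphi(\cdot,s),\qquad u+tv=\sqrt c\,\varphi(\cdot,s+t),
$$

$$
I=\int_z^\infty u^2,\qquad G=\int_0^zv^2,\qquad Z=1+t\int_0^zuv.
$$

For the change of weight, (9) gives $D=1+t(1-I)$. For the shift, we remove the level and add it at $s+t$. Expanding the $2\times2$ determinant gives $D=Z^2+t^2IG$. We must show $|(\ln D)''|\lesssim|t|$ in both cases. Let $z_1^2=s+R+2$.

*Region $z\le z_1$.* Consider $\varphi$ at a complex mass squared within distance 2 of $s$. On $(0,1]$ put $\chi=z^{-3/2}\varphi$. The equation gives $\mathcal E'\le(R+3)\mathcal E$ for $\mathcal E=|\chi'|^2+s|\chi|^2$. On $[1,z_1]$ put $\omega^2=z_1^2+1-z^2$. The equation gives $\mathcal E'\le(2R+6)\mathcal E/\omega$ for $\mathcal E=|\varphi'|^2+\omega^2|\varphi|^2$, and $\int dz/\omega\le\pi/2$.

Hence $|\varphi|,|\varphi'|\lesssim1$. Cauchy's estimate in the mass squared then gives $|u|,|u'|,|v|,|v'|\lesssim1$. So $D-1$, $D'$ and $D''$ are all $\lesssim|t|$.

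*Region $z\ge z_1$.* Here $2z^2/z_1^2\le U-s\le2z^2$, so $u$ has no zeros and $\ell=-u'/u$ is positive. The Riccati equation $\ell'=\ell^2-(U-s)$ gives

$$
1\le z/z_1\le\ell\le2z.
$$

Indeed, below the lower bound $\ell$ would become negative, and above the upper bound it would blow up at finite $z$. Consequently $I\le u^2/2$ and $I\le e^{-2(z-z_1)}$. Both $|u|$ and $|uu'|$ decrease, which settles the change of weight.

For the shift, the Wronskian identity reads $uv'-u'v=I-Z$. Put $\alpha=uv/Z$ and $\beta=u^2G/Z^2$. Then

$$
\alpha'=-\Big(2\ell+\frac{Z'}Z\Big)\alpha+\frac{I-Z}Z,\qquad\beta'=-2\Big(\ell+\frac{Z'}Z\Big)\beta+\alpha^2.
$$

Consider the maximal interval starting at $z_1$ on which $|Z'|<Z/2$. On it $Z\ge\frac12e^{-(z-z_1)/2}\ge I/2$, so $|I-Z|\le Z$. Therefore

$$
|\alpha|'\le1-z|\alpha|/z_1,\qquad\beta'\le\alpha^2-z\beta/z_1.
$$

If $f\ge0$ satisfies $f'\le M-zf/z_1$, then $zf$ decreases whenever it exceeds $3Mz_1$. Applying this twice gives $z|\alpha|\lesssim1$ and $z\beta\lesssim1$. Thus $|Z'/Z|=|t\alpha|\lesssim|t|$, and for the allowed $t$ the interval extends to infinity.

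It remains to use

$$
Z''=t(-2\ell uv+I-Z),\qquad(IG)'=-u^2G+Iv^2,
$$

$$
(IG)''=2\ell u^2G-2u^2v^2+2Ivv'.
$$

With $I\le u^2/2$ and $uv'=-\ell uv+I-Z$, these give $|Z''|\lesssim|t|Z$ and $|(IG)'|,|(IG)''|\lesssim Z^2$. Since $D\ge Z^2$, we conclude that $|(\ln D)''|\lesssim|t|$. ∎

*Proof of Theorem 3.* Start from $q=0$ in the vector channel and $q=W_k$ in the axial one. Choose $R$ larger than $1+\sup W_k$ and than all ratios $c/s$ that occur. Correct the levels one at a time.

The series $\sum(n+1)^pe^{-Bn}$ converges. For small $\eta$ the Lemma therefore keeps $|q|\le R$ at every step. The potentials converge uniformly to limits $U_V$ and $U_A$, and $W=U_A-U_V$ satisfies

$$
\sup_z|W-W_k|=O(\eta).\tag{16}
$$

Under uniform convergence the eigenvalues converge, the normalized eigenfunctions converge in $L^2$, and the regular solutions converge locally uniformly. Hence the limits have the prescribed masses and weights.

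Near the origin we need more than (16). Apply (9) relative to the standard soft wall, whose regular solution is

$$
\varphi=z^{3/2}e^{-z^2/2}\,{}_1F_1(1-\mu/4;2;z^2).
$$

Then $D=\det(1+\mathcal K)$, where $\mathcal K$ acts on $L^2(0,1)$ with kernel $z\sum_i\gamma_i\varphi(z\xi,\mu_i)\varphi(z\xi',\mu_i)$. Each term is entire in $z^2$. On compact sets of $z^2$, the rank-one operators and their $\mu$-derivatives are $O(e^{C\sqrt\mu})$. The corrections to $\mathcal K$ therefore sum in trace norm and are $O(\eta)$.

So the limiting determinants $D_V$ and $D_A$ are entire in $z^2$, and differ from $1$ and $D_k$ by $O(\eta)$ on compact sets. They have no zeros at real $z$, because $(\ln D)''$ stays uniformly bounded.

In each channel $\ln D=\frac14z^4\sum_i\gamma_i+O(z^6)$. These terms cancel in $W=-2\,\partial_z^2\ln(D_A/D_V)$ by the second Weinberg sum rule. Cauchy's estimate then gives $|W-W_k|\le C\eta z^4$ on a fixed interval $(0,\delta]$. On this interval $W_k/z^4$ has a positive lower bound, and beyond it $W_k\ge4h(\delta^2)>0$ by (13). Together with (16), this shows that for small $\eta$ we have $W>0$ everywhere and $W/z^4$ has a positive limit at the origin.

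Finally, all vector levels are positive, so $\theta_V(z,0)$ has no zeros. Set $e^{\Phi}=z\,\theta_V(z,0)^2$ and $X_0=z\sqrt W/g_5$, and define $m_X^2$ by (14). Then (3) reproduces $U_V$ and $W$. ∎

A minimal soft-wall model can thus combine spontaneous CSB with exponential restoration precisely when at least one vector meson is unpaired. In the models constructed here the axial and vector potentials differ at large $z$ by approximately a whole number of level spacings. A difference that decays at large $z$, as proposed in [3], leaves the power-law splitting (4).
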